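\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\length}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A short proof of convergence to elastica]
{A short proof that Sobolev gradient trajectories converge to elastica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okabe and Schrader showed that the $H^2(ds)$-gradient flow of the modified
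elastic energy, started at any closed $H^2$ immersion in $\R^n$, has a unique
global solution which converges to an elastica. We give a short proof by
comparing almost critical curves with exact solutions of the Euler--Lagrange
equation. Beyond textbook analysis it uses only \L ojasiewicz's inequality
for functions of finitely many variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\ge2$ and a real number $\lambda\ne0$, and let
$S^1=\R/\mathbb Z$. The modified elastic energy of an immersed curve
$\gamma:S^1\to\R^n$ with arc length element $ds$, curvature $k$ and length
$\length(\gamma)$ is
\[
\E(\gamma):=\int_\gamma k^2\,ds+\lambda^2\length(\gamma).
\]
Its critical points are called \emph{elastica}.

Curves can be deformed toward elastica by several gradient flows. Langer and
Singer \cite{LS} used a Sobolev metric on tangent indicatrices. For the
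$L^2(ds)$-gradient flow, global existence and subconvergence are due to Polden
\cite{Pol} and to Dziuk, Kuwert and Sch\"atzle \cite{DKS}. Convergence up to
reparametrisation was obtained from \L ojasiewicz--Simon inequalities in
\cite{DPS} for open curves and in \cite{MP} for closed curves; see also the
survey \cite{MPP}.

Okabe and Schrader \cite{OS} found a flow which converges with no
reparametrisation or translation. It is defined on the open subset
\[
\I^2:=\{\gamma\in H^2:\ |\gamma'(u)|>0\text{ for all }u\in S^1\}
\]
of $H^2:=H^2(S^1,\R^n)$ by
\begin{equation}\label{GF}\tag{GF}
\partial_t\gamma=-\grad\E_\gamma,\qquad \gamma(\cdot,0)=\gamma_0,
\end{equation}
where the gradient refers to the $H^2(ds)$-metric
\[
\ip{v,w}_\gamma:=\int_\gamma\bigl[\ip{v,w}+\ip{v_s,w_s}+\ip{v_{ss},w_{ss}}\bigr]\,ds,
\qquad \norm{v}_\gamma^2:=\ip{v,v}_\gamma .
\]
Our purpose is to give a simpler proof of their theorem.

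\begin{theorem}[{\cite[Theorem 1.1]{OS}}]\label{main}
For every $\gamma_0\in\I^2$ there is exactly one solution
$\gamma\in C^1([0,\infty),\I^2)$ of \eqref{GF}. There is an elastica
$\gamma_\infty\in\I^2$ such that $\gamma(t)\to\gamma_\infty$ in $H^2$ as
$t\to\infty$.
\end{theorem}

The proof in \cite{OS} obtains local existence by estimating an explicit
Green's function, and it quotes the completeness theorem of Bruveris \cite{Br}.
Its core is a gradient inequality near each elastica, deduced from an abstract
theorem of Feehan and Maridakis \cite{FM}. This requires the analyticity of $\E$
on $\I^2$, an analytic manifold structure on the constant speed curves, the
Fredholm property of the second variation, and a continuity property of
reparametrisation. A Palais--Smale condition and a trapping argument then
place the trajectory where the inequality is valid. The same scheme has since
been carried out for tangent-point energies \cite{FSSM,DF}. D\"ohrer and Freches
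\cite{DF} note that their method also shortens the Fredholm step for the elastic
energy of unit speed curves.

We replace this scheme with one observation. A constant speed curve $\gamma$ of
bounded energy whose gradient has small norm $\eps$ satisfies the
Euler--Lagrange equation, an ODE, up to an error $O(\eps)$. By Gronwall's
inequality it is within $O(\eps)$ of an exact solution, which we close up by
subtracting a quadratic polynomial. The resulting closed curves depend on $4n+1$
parameters, and their energy is an analytic function of these. Replacing
$\gamma$ by such a curve changes $d\E$ by $O(\eps)$ and $\E$ by only
$O(\eps^2)$, so the classical \L ojasiewicz inequality passes to $\gamma$.
The parameters stay in a compact set, and therefore the inequality holds for
\emph{all} curves with energy near a given level (Theorem~\ref{gradineq}). In
particular it applies to a trajectory at all large times, with no need to find
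a limit point first. The Green's function is not needed either, and the part of
completeness that we use is proved in a few lines.

Several ideas below are borrowed. From \cite{OS} we keep the treatment of
\eqref{GF} as an ODE in $H^2$, the use of constant speed curves, and the aim of
showing that trajectories have finite length. Deducing finite length from a
gradient inequality goes back to \L ojasiewicz \cite{Lo84}. Transferring the
inequality from finite dimensions with a quadratic error in the energy is the
idea of Simon \cite{Si}, whose finite dimensional family comes from a
Lyapunov--Schmidt reduction at a critical point. Malchiodi, Rupflin and Sharp
\cite{MRS} compare with a family of approximate critical points instead. Both
constructions rely on the second variation being invertible transversally to the
family. Here the family comes from the classical shooting method, and all we
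need to know about $d^2\E$ is an upper bound.

Section~\ref{s:form} collects elementary facts about the energy and the metric,
and Section~\ref{s:ex} solves \eqref{GF}. The gradient inequality occupies
Section~\ref{s:LS}, and the proof of Theorem~\ref{main} is finished in
Section~\ref{s:conv}.

\section{Formulation}\label{s:form}

\subsection{The \texorpdfstring{$H^2(ds)$}{H2(ds)}-gradient}
A prime denotes the derivative in $u\in S^1$. For $\gamma\in\I^2$ and $v\in H^2$
we have
\begin{equation}\label{ds}
ds=|\gamma'|\,du,\qquad v_s=\frac{v'}{|\gamma'|},\qquad
v_{ss}=\frac{v''}{|\gamma'|^2}-\frac{\ip{\gamma',\gamma''}}{|\gamma'|^4}\,v'.
\end{equation}
We write $T=\gamma_s$, $k=|\gamma_{ss}|$ and $L=\length(\gamma)$. Every absolutely
continuous $w:S^1\to\R^n$ satisfies
\begin{equation}\label{sup}
\norm{w}_{L^\infty}\le\Bigl|\frac1L\int_\gamma w\,ds\Bigr|+\int_\gamma|w_s|\,ds .
\end{equation}
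Since $v_s$ and $T$ have mean zero, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sob}
\norm{v_s}_{L^\infty}\le L^{1/2}\norm{v}_\gamma
\end{equation}
and $1\le\int_\gamma k\,ds\le(L\,\E(\gamma))^{1/2}$. Thus
\begin{equation}\label{len}
1/\E(\gamma)\le L\le\E(\gamma)/\lambda^2 .
\end{equation}

\begin{lemma}\label{smooth}
Let $R>0$.
\begin{enumerate}
\item[(i)] The energy $\E$ is smooth on $\I^2$, and so is the map
$\gamma\mapsto\ip{\cdot,\cdot}_\gamma$ into the bounded bilinear forms on $H^2$.
The second derivative $d^2\E$ is bounded on the set where
$\norm{\gamma}_{H^2}\le R$ and $|\gamma'|\ge1/R$.
\item[(ii)] There is a constant $C_R$ such that, if $\gamma\in\I^2$ and
$1/R\le|\gamma'|\le R$, then
\[
\norm{v}_{H^2}\le C_R(1+\norm{\gamma}_{H^2})\norm{v}_\gamma
\qquad\text{for all }v\in H^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ds}, $\E(\gamma)$ and $\ip{v,w}_\gamma$ are finite sums of integrals
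$\int_0^1h(\gamma')P\,du$. Here $h$ is smooth on $\R^n\setminus\{0\}$, and $P$ is
a product of components of $\gamma'',v,v',v'',w,w',w''$ in which at most two
factors are second derivatives. Since $H^2\subset C^1$, each integral is a
bounded multilinear expression in $h(\gamma')\in C^0$ and the elements of $H^2$
occurring in $P$. By Taylor's theorem $q\mapsto h\circ q$ is smooth on
$C^0(S^1,\R^n\setminus\{0\})$, and each of its derivatives is bounded while the
values of $q$ stay in a fixed compact subset of $\R^n\setminus\{0\}$. This proves
(i). Part (ii) follows from \eqref{sob} and the identities
$v'=|\gamma'|v_s$ and $v''=|\gamma'|^2v_{ss}+\ip{T,\gamma''}v_s$.
\end{proof}

By Lemma~\ref{smooth} and the Lax--Milgram theorem,
$A_\gamma v:=\ip{v,\cdot}_\gamma$ defines an isomorphism $H^2\to(H^2)^*$ which
depends smoothly on $\gamma$. Inversion of operators is smooth, so
\begin{equation}\label{grad}
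\gamma\mapsto\grad\E_\gamma:=A_\gamma^{-1}d\E_\gamma
\quad\text{is a smooth map }\I^2\to H^2 .
\end{equation}
When $\gamma$ is varied in the direction $v$, the variation of $ds$ is
$\ip{T,v_s}\,ds$, and that of $\gamma_{ss}$ is
$v_{ss}-2\ip{T,v_s}\gamma_{ss}-(\partial_s\ip{T,v_s})T$. As
$\ip{T,\gamma_{ss}}=0$, we obtain the usual first variation formula
\begin{equation}\label{dE}
\ip{\grad\E_\gamma,v}_\gamma=d\E_\gamma v
=\int_\gamma\bigl[2\ip{\gamma_{ss},v_{ss}}+(\lambda^2-3k^2)\ip{T,v_s}\bigr]\,ds .
\end{equation}

\subsection{Paths of finite length}
The next lemma is a special case of the completeness theorem in \cite{Br}. We
prove it directly, by the method of Bruveris, Michor and Mumford \cite{BMM}.

\begin{lemma}\label{limit}
Let $0<b\le\infty$ and $\gamma\in C^1([0,b),\I^2)$. If $\E(\gamma(t))$ is bounded
and $\int_0^b\norm{\gamma_t}_\gamma\,dt<\infty$, then $\gamma(t)$ converges in
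$H^2$ to an element of $\I^2$ as $t\to b$.
\end{lemma}

\begin{proof}
By \eqref{sob} and \eqref{len},
\[
\bigl|\partial_t\log|\gamma'|\bigr|=|\ip{T,(\gamma_t)_s}|\le C\norm{\gamma_t}_\gamma .
\]
Hence $1/R\le|\gamma'|\le R$ on $S^1\times[0,b)$ for some $R$, and
Lemma~\ref{smooth}(ii) gives
\[
\norm{\gamma_t}_{H^2}\le C_R(1+\norm{\gamma}_{H^2})\norm{\gamma_t}_\gamma .
\]
By Gronwall's inequality $\norm{\gamma}_{H^2}$ is bounded. The same estimate now
shows that $\int_0^b\norm{\gamma_t}_{H^2}\,dt<\infty$, so $\gamma(t)$ has a limit
in $H^2$. The speed of the limit is at least $1/R$.
\end{proof}

\subsection{Symmetries}\label{s:sym}
Call $\gamma\in\I^2$ \emph{normalised} if $|\gamma'|\equiv L$ and $\gamma(0)=0$.
For any $\gamma\in\I^2$, the map $\phi(u)=L^{-1}\int_0^u|\gamma'|$ is a $C^1$
diffeomorphism of $S^1$, and both $\phi$ and $\phi^{-1}$ are of class $H^2$. Thus
$v\mapsto v\circ\phi^{-1}$ is a bijection of $H^2$, and
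$\alpha:=\gamma\circ\phi^{-1}-\gamma(0)$ is normalised. Changing variables gives
$\norm{v\circ\phi^{-1}}_\alpha=\norm{v}_\gamma$ and, by \eqref{dE},
$d\E_\alpha(v\circ\phi^{-1})=d\E_\gamma v$. Since
$\norm{\grad\E_\gamma}_\gamma=\sup_{v\ne0}d\E_\gamma v/\norm{v}_\gamma$, we have
\begin{equation}\label{inv}
\E(\alpha)=\E(\gamma),\qquad
\norm{\grad\E_\alpha}_\alpha=\norm{\grad\E_\gamma}_\gamma .
\end{equation}

\section{Existence and uniqueness}\label{s:ex}

With \eqref{grad} and Lemma~\ref{limit} available, the continuation argument of
\cite[Theorem 9.1.6]{PT} applies as it does in \cite{OS}.

\begin{proposition}\label{exist}
For every $\gamma_0\in\I^2$ there is exactly one solution
$\gamma\in C^1([0,\infty),\I^2)$ of \eqref{GF}. It satisfies
\begin{equation}\label{diss}
\frac{d}{dt}\E(\gamma)=-\norm{\grad\E_\gamma}_\gamma^2=-\norm{\gamma_t}_\gamma^2 .
\end{equation}
\end{proposition}

\begin{proof}
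By \eqref{grad} the gradient is locally Lipschitz, so the Picard--Lindel\"of
theorem gives a unique maximal solution on an interval $[0,b)$. The chain rule
gives \eqref{diss}. If $b<\infty$, then \eqref{diss} and the Cauchy--Schwarz
inequality imply $\int_0^b\norm{\gamma_t}_\gamma\,dt\le(b\,\E(\gamma_0))^{1/2}$.
By Lemma~\ref{limit} the solution has a limit in $\I^2$ at time $b$, from which
it can be continued. This contradicts maximality.
\end{proof}

\section{\L ojasiewicz--Simon gradient inequality}\label{s:LS}

Fix $M>0$. In this section $C$ denotes positive constants depending only on $M$,
$\lambda$ and $n$. Given $\gamma\in\I^2$ we abbreviate
\[
g:=\grad\E_\gamma,\qquad \eps:=\norm{g}_\gamma .
\]
If $\gamma$ is normalised and $\E(\gamma)\le M$, then $1/M\le L\le M/\lambda^2$
by \eqref{len}. Moreover $|\gamma|\le L$, $ds=L\,du$ and
$\partial_s=L^{-1}\partial_u$, so that $\norm{\gamma''}_{L^2}^2\le L^3M$ and
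$\norm{v}_\gamma\le C\norm{v}_{H^2}$. For such curves we therefore have
\begin{equation}\label{basic}
\norm{\gamma}_{H^2}\le C,\qquad \norm{d\E_\gamma}_{(H^2)^*}\le C\eps .
\end{equation}

\subsection{Almost critical curves}
The Euler--Lagrange equation of $\E$ states that the force
$2\gamma_{sss}-(\lambda^2-3k^2)T$ is constant. As a first order system for
position, tangent, curvature vector and force it reads $z_s=V(z)$, where $V$ is
the polynomial vector field on $(\R^n)^4$ given by
\[
V(x,q,p,a):=\Bigl(q,\ p,\ \tfrac12a+\tfrac12(\lambda^2-3|p|^2)q,\ 0\Bigr).
\]
For a general curve $\gamma_{ss}$ is only in $L^2$, but it gains a derivative
when we subtract $\frac12g_{ss}$.

\begin{lemma}\label{approx}
Let $\gamma$ be normalised with $\E(\gamma)\le M$ and $\eps\le1$, and set
$p:=\gamma_{ss}-\frac12g_{ss}$. There is a function $a$ such that
$z:=(\gamma,T,p,a)$ is absolutely continuous on $S^1$ and
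\[
\norm{z}_{L^\infty}\le C,\qquad \int_\gamma|z_s-V(z)|\,ds\le C\eps .
\]
\end{lemma}

\begin{proof}
Equation \eqref{dE} can be rearranged as
\[
\int_\gamma\bigl[\ip{2p,v_{ss}}+\ip{(\lambda^2-3k^2)T-g_s,v_s}\bigr]\,ds
=\int_\gamma\ip{g,v}\,ds\qquad\text{for all }v\in H^2 .
\]
Hence the distribution on $S^1$ defined by
\begin{equation}\label{force}
a:=2p_s-(\lambda^2-3k^2)T+g_s
\end{equation}
satisfies $a_s=g$. So $a$ is a $C^1$ function, and then \eqref{force} shows that
$p_s\in L^1$. Thus $p$, and with it $z$, has an absolutely continuous
representative.

Integrating \eqref{force} gives $|\int_\gamma a\,ds|\le3M$. Since
$\int_\gamma|a_s|\,ds\le L^{1/2}\eps$, we get $|a|\le C$ from \eqref{sup}. Now
\eqref{force} yields $\int_\gamma|p_s|\,ds\le C$. As $p$ has mean zero,
\eqref{sup} gives $|p|\le C$, and the first estimate follows. For the second,
\[
z_s-V(z)=\Bigl(0,\ \tfrac12g_{ss},\ \tfrac32(|p|^2-k^2)T-\tfrac12g_s,\ g\Bigr),
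\qquad |p|^2-k^2=\tfrac14|g_{ss}|^2-\ip{\gamma_{ss},g_{ss}} .
\]
By the Cauchy--Schwarz inequality each term has $L^1(ds)$-norm at most $C\eps$.
\end{proof}

\subsection{A finite dimensional family of curves}
For $\xi=(\zeta,\ell)\in\R^{4n}\times\R$, let $Z_\xi=(x_\xi,q_\xi,p_\xi,a_\xi)$ be
the maximal solution of
\begin{equation}\label{ode}
Z'=\ell\,V(Z),\qquad Z(0)=\zeta ,
\end{equation}
and let $D$ be the set of $\xi$ for which $Z_\xi$ exists on $[0,1]$. Solutions of
an analytic ODE depend analytically on time, initial values and parameters (see
\cite[Chapter 1]{CL}). That is, $D$ is open and $(u,\xi)\mapsto Z_\xi(u)$ is real
analytic on a neighbourhood of $[0,1]\times D$.

The curve $x_\xi$ need not be closed. For $x\in H^2((0,1),\R^n)$ put
\[
(\Pi x)(u):=x(u)-u\bigl(x(1)-x(0)\bigr)-\tfrac12u(u-1)\bigl(x'(1)-x'(0)\bigr).
\]
Both $\Pi x$ and $(\Pi x)'$ take equal values at $0$ and $1$. So $\Pi$ is a
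bounded linear map into the periodic space $H^2$, and it is the identity on that
space. Define
\[
\sigma_\xi:=\Pi x_\xi,\qquad U:=\{\xi\in D:\sigma_\xi\in\I^2\},\qquad
f(\xi):=\E(\sigma_\xi)\quad\text{for }\xi\in U .
\]
The map $\xi\mapsto\sigma_\xi$ is smooth from $D$ to $H^2$, so $U$ is open in
$\R^{4n+1}$. The integrand in
\[
f(\xi)=\int_0^1\Bigl[\frac{|\sigma_\xi''|^2}{|\sigma_\xi'|^3}
-\frac{\ip{\sigma_\xi',\sigma_\xi''}^2}{|\sigma_\xi'|^5}
+\lambda^2|\sigma_\xi'|\Bigr]\,du
\]
is real analytic in $(u,\xi)$ near $[0,1]\times U$. By compactness of $[0,1]$,
its Taylor series in $\xi$ about a point of $U$ converges on a neighbourhood of
that point uniformly in $u$. Hence $f$ is real analytic.

\begin{lemma}\label{shoot}
There exist $\eps_0\in(0,1]$ and a compact set $K\subset U$, depending only on
$M$, $\lambda$ and $n$, with the following property. If $\gamma$ is normalised,
$\E(\gamma)\le M$ and $\eps\le\eps_0$, then for some $\xi\in K$
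\begin{equation}\label{compare}
|\E(\gamma)-f(\xi)|\le C\eps^2,\qquad |\nabla f(\xi)|\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
Take $z$ from Lemma~\ref{approx} and set $\xi:=(z(0),L)$. Then
$\int_0^1|z'-LV(z)|\,du\le C\eps$, and $|z|\le R$ and $L\le R$ for some
$R=R(M,\lambda,n)$. The field $V$ is Lipschitz on the closed ball of radius
$R+1$. So, for $u\le1$ and as long as $Z_\xi$ has not left this ball,
\[
|z(u)-Z_\xi(u)|\le C\eps+C\int_0^u|z(\tau)-Z_\xi(\tau)|\,d\tau ,
\]
and Gronwall's inequality gives $|z(u)-Z_\xi(u)|\le C\eps$. For small $\eps_0$
this is at most $\frac12$, so $Z_\xi$ cannot reach the boundary of the ball.
Therefore $\xi\in D$ and $|z-Z_\xi|\le C\eps$ on $[0,1]$. From
\[
(\gamma-x_\xi)'=L(T-q_\xi),\qquad
(\gamma-x_\xi)''=L^2\bigl(p-p_\xi+\tfrac12g_{ss}\bigr)
\]
we see that $\norm{\gamma-x_\xi}_{H^2(0,1)}\le C\eps$. Since
$\gamma-\sigma_\xi=\Pi(\gamma-x_\xi)$, it follows that
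\begin{equation}\label{close}
\norm{\gamma-\sigma_\xi}_{H^2}\le C\eps .
\end{equation}

Recall that $|\gamma'|\ge1/M$. After decreasing $\eps_0$, every curve on the
segment from $\gamma$ to $\sigma_\xi$ has speed at least $1/(2M)$. In particular
$\xi$ belongs to
\[
K:=\bigl\{\eta=(\zeta,\ell)\in D:\ |\ell|\le R,\ \ |Z_\eta|\le R+1
\text{ and }|\sigma_\eta'|\ge\tfrac1{2M}\text{ on }[0,1]\bigr\}\subset U .
\]
This set is compact. Indeed, by the Arzel\`a--Ascoli theorem every sequence in
$K$ has a subsequence along which $\eta$ converges and $Z_\eta$ converges
uniformly on $[0,1]$. The limit solves \eqref{ode}, so the limiting parameter
lies in $D$, and by continuity it lies in $K$.

By \eqref{basic}, \eqref{close} and Lemma~\ref{smooth}(i), we have
$\norm{d^2\E}\le C$ on the segment from $\gamma$ to $\sigma_\xi$. Taylor's theorem
gives
\begin{align*}
|\E(\sigma_\xi)-\E(\gamma)|
&\le\norm{d\E_\gamma}_{(H^2)^*}\norm{\sigma_\xi-\gamma}_{H^2}
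+C\norm{\sigma_\xi-\gamma}_{H^2}^2\le C\eps^2,\\
\norm{d\E_{\sigma_\xi}}_{(H^2)^*}
&\le\norm{d\E_\gamma}_{(H^2)^*}+C\norm{\sigma_\xi-\gamma}_{H^2}\le C\eps .
\end{align*}
The derivative of $\eta\mapsto\sigma_\eta$ is bounded on $K$, so the chain rule
yields $|\nabla f(\xi)|\le C\eps$.
\end{proof}

\subsection{The gradient inequality}
We use the following classical result, which is trivial at points where
$\nabla f\ne0$.

\begin{theorem}[{\L ojasiewicz \cite[Proposition 1, p.~92]{Lo65}}]\label{Loj}
Let $f$ be real analytic on an open set $U\subset\R^N$. For each $\xi_0\in U$
there are $C_0>0$ and $\theta\in[\frac12,1)$ such that
$|f-f(\xi_0)|^\theta\le C_0|\nabla f|$ on a neighbourhood of $\xi_0$.
\end{theorem}

\begin{theorem}\label{gradineq}
For each $c\ge0$ there are $\delta>0$, $C>0$ and $\theta\in[\frac12,1)$ such that
\[
|\E(\gamma)-c|^\theta\le C\norm{\grad\E_\gamma}_\gamma
\qquad\text{for all }\gamma\in\I^2\text{ with }|\E(\gamma)-c|<\delta .
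\]
\end{theorem}

\begin{proof}
Set $M:=c+1$ and take $K$ and $\eps_0$ from Lemma~\ref{shoot}. Cover the compact
set $K\cap f^{-1}(c)$ by finitely many of the open neighbourhoods that
Theorem~\ref{Loj} assigns to its points. Let $\theta$ be the largest of their
exponents, or $\theta=\frac12$ if the set is empty. The part of $K$ left
uncovered is compact, so $|f-c|\ge2\delta$ there for some $\delta\in(0,\frac12]$.
Consequently
\begin{equation}\label{uniform}
|f(\xi)-c|^\theta\le C|\nabla f(\xi)|
\qquad\text{whenever }\xi\in K\text{ and }|f(\xi)-c|<2\delta .
\end{equation}
(This covering argument is standard; see for instance \cite{AB}.) Keeping $K$
fixed, decrease $\eps_0$ so that the first bound in \eqref{compare} is less than
$\delta$ for $\eps\le\eps_0$.

Now suppose that $|\E(\gamma)-c|<\delta$. By \eqref{inv} we may assume that
$\gamma$ is normalised. If $\eps>\eps_0$, then
$|\E(\gamma)-c|^\theta\le1\le\eps/\eps_0$. Otherwise Lemma~\ref{shoot} provides
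$\xi\in K$ satisfying \eqref{compare}, and $|f(\xi)-c|<2\delta$. Using
\eqref{uniform}, $2\theta\ge1$ and $\eps\le1$, we conclude that
\[
|\E(\gamma)-c|^\theta\le|f(\xi)-c|^\theta+|\E(\gamma)-f(\xi)|^\theta
\le C|\nabla f(\xi)|+C\eps^{2\theta}\le C\eps .\qedhere
\]
\end{proof}

\section{Convergence}\label{s:conv}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{exist} gives the unique global solution $\gamma$. By
\eqref{diss} its energy decreases to a limit $c\ge0$. Put
$e(t):=\E(\gamma(t))-c$. We claim that
\begin{equation}\label{finite}
\int_0^\infty\norm{\gamma_t}_\gamma\,dt<\infty .
\end{equation}
If $e$ vanishes at some time, then by \eqref{diss} the solution is constant from
that time on, and \eqref{finite} holds. Otherwise take $\delta$, $C$ and $\theta$
from Theorem~\ref{gradineq}, and choose $t_0$ with $0<e(t)<\delta$ for all
$t\ge t_0$. At these times
\[
-\frac{d}{dt}\,e(t)^{1-\theta}
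=(1-\theta)\,e(t)^{-\theta}\norm{\grad\E_\gamma}_\gamma^2
\ge\frac{1-\theta}{C}\norm{\gamma_t}_\gamma ,
\]
and integration over $[t_0,\infty)$ proves \eqref{finite}.

By Lemma~\ref{limit}, $\gamma(t)$ converges in $H^2$ to some
$\gamma_\infty\in\I^2$. By Lemma~\ref{smooth}(i) and \eqref{grad}, the integrand
in \eqref{finite} tends to $\norm{\grad\E_{\gamma_\infty}}_{\gamma_\infty}$, which
must therefore be zero. Hence $\gamma_\infty$ is an elastica.
\end{proof}

\begin{remark}
The limit is also an elastica in the classical sense. Lemma~\ref{approx} with
$\eps=0$ gives $z_s=V(z)$ for its normalisation. So its arc length
parametrisation is real analytic and solves
$2\gamma_{ssss}+((3k^2-\lambda^2)\gamma_s)_s=0$.
\end{remark}

\begin{remark}
By Theorem~\ref{gradineq}, every $c\ge0$ has a neighbourhood containing no
critical value of $\E$ other than possibly $c$. Thus only finitely many numbers
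below a given bound occur as limiting energies of \eqref{GF}.
\end{remark}

\end{document}
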